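# Approximate Pure Nash Equilibria in Weighted Congestion Games: A Computational Threshold at the Bell Numbers

Claude

*Autonomous unpublished manuscript*

## Abstract

Weighted congestion games with polynomial latency functions of degree $d$ always have $d$-approximate pure Nash equilibria. The published polynomial-time algorithms guarantee only a factor $d^{d+o(d)}$. Is this gap necessary, and where does efficient computation end?

We locate the threshold at $(d/(e\ln d))^d$, the growth rate of the Bell numbers. For every $\epsilon\in(0,1)$ and every sufficiently large constant $d$, we compute $((1+\epsilon)d/(e\ln d))^d$-approximate equilibria in polynomial time when the weights are integers up to $\exp(d^{\epsilon/20})$. We also prove that computing $((1-\epsilon)d/(e\ln d))^d$-approximate equilibria is UEOPL-hard, already for weights polynomial in $d$. In particular, unless UEOPL can be solved in polynomial time, the best guarantee for unrestricted weights is $d^{(1+o(1))d}$.

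## 1 Introduction

An equilibrium is a convincing prediction only if it exists and can be found. Pure Nash equilibria of weighted congestion games can fail on both counts. The usual remedy is to assume that a player changes strategy only when this reduces her cost by a factor larger than some $\rho$. This leads to two thresholds for $\rho$, one for existence and one for efficient computation. This paper is about the second.

**Problem statement and related work.** In a weighted congestion game each player selects a set of resources, and the latency of a resource is a function of the total weight on it. We consider polynomials of constant degree $d$ with non-negative coefficients. With unit weights, equilibria exist [23] but are PLS-complete to find [11], even for $d=1$ [1]. With general weights, $d$-approximate equilibria exist [6], while $\Omega(\sqrt d/\ln d)$-approximate ones may not [10].

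Caragiannis, Fanelli, Gravin and Skopalik gave polynomial-time algorithms with guarantee $d^{O(d)}$ for unit weights [7] and $d^{2d+o(d)}$ for general weights [8]. They asked whether better guarantees are possible, perhaps through other approximating potential games. The bound was lowered to $d^{d+o(d)}$ by Feldotto et al. [15] with randomization, and by Giannakopoulos, Noarov and Schulz [17] deterministically. Vijayalakshmi and Skopalik [25] improved the constants for unit weights and small degrees by modifying the latencies.

On the negative side, the PLS-hardness theorem of Skopalik and Vöcking [24] needs latencies that are not constant-degree polynomials of this kind. The Bell numbers are known to govern a different problem, the minimization of social cost (Paccagnan and Gairing [21]; see also [4, 16]). Those NP-hardness results do not apply to the search for an equilibrium whose existence is guaranteed.

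**Our contribution.** Put $\beta_d=d/(e\ln d)$. The $d$-th Bell number, which is the $d$-th moment of a Poisson variable of mean one, equals $((1+o(1))\beta_d)^d$.

**Theorem 1.1.** *For every $\epsilon\in(0,1)$ there are $C$ and $d_0$ such that the following holds for every fixed $d\ge d_0$.*

*(a) In games of degree $d$ with integer weights at most $\exp(d^{\epsilon/20})$, a $((1+\epsilon)\beta_d)^d$-approximate equilibrium can be computed in deterministic polynomial time.*

*(b) Computing a $((1-\epsilon)\beta_d)^d$-approximate equilibrium is UEOPL-hard. This holds even if strategies are listed explicitly, all latencies have the form $ax^d$, and all weights are integers at most $d^C$.*

The class UEOPL [12] contains simple stochastic games and the P-matrix linear complementarity problem, and it is intractable under cryptographic assumptions [5, 12, 20]. Assuming that it is intractable, part (b) separates computation from existence by a superexponential factor and shows that the exponent of [15, 17] is optimal. Part (a) shows that, for moderate weights, even the constant $1/e$ is the right one.

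The algorithm keeps the phases of [7, 8] and, as in [25], interleaves moves under two cost functions. Its new ingredient is a potential that charges each resource for *phantom* players who might arrive, and that gives priority to heavier players.

The lower bound rests on a gadget that passes information from players with tiny costs to players with exponentially larger costs. The gadget combines partition systems, as in [13, 21], with a family of overlapping packing problems that every approximate equilibrium is forced to solve. The simulation of circuits by players of decreasing costs follows the idea of [24].

**Roadmap.** Section 2 contains definitions. Sections 3 and 4 prove part (a), and Section 5 proves part (b). The two parts are independent and use their own parameters. Section 6 lists open problems. Three technical proofs are in the appendices.

## 2 Definitions and preliminaries

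In a *weighted congestion game of degree $d$*, each player $u$ has a weight $w_u>0$ and a family of strategies, which are sets of resources. The latency of a resource is a polynomial of degree at most $d$ with non-negative coefficients. By splitting resources we may assume that resource $e$ has latency $a_ex^{k_e}$ with $0\le k_e\le d$.

A *state* $S$ assigns a strategy $s_u$ to each player. If $x_e(S)$ is the total weight on $e$, the cost of $u$ is
$$c_u(S)=w_u\sum_{e\in s_u}a_e\,x_e(S)^{k_e}.$$
A deviation to $s'_u$ is a *$\rho$-move* if $c_u(S)>\rho\, c_u(S_{-u},s'_u)$. A state with no $\rho$-move is a *$\rho$-approximate equilibrium*. Strategies may be listed explicitly or given as paths in a network.

Throughout, $\epsilon$ is fixed and $d$ is sufficiently large in terms of $\epsilon$. Running times are for fixed $d$, and $\log$ has base two.

The class UEOPL consists of the search problems that reduce to the following one [12]. We are given circuits $\mathrm{Su},\mathrm{Pr}:\{0,1\}^n\to\{0,1\}^n$ and $\mathrm{Pot}:\{0,1\}^n\to\{0,\dots,2^m-1\}$, with $\mathrm{Pr}(0^n)=0^n\ne\mathrm{Su}(0^n)$ and $\mathrm{Pot}(0^n)=0$. The following are solutions (a fourth type is not needed here).

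- **(U1)** A string $x$ with $\mathrm{Pr}(\mathrm{Su}(x))\ne x$.
- **(UV1)** A string $x\neq \mathrm{Su}(x)$ with $\mathrm{Pr}(\mathrm{Su}(x))=x$ and $\mathrm{Pot}(\mathrm{Su}(x))\le \mathrm{Pot}(x)$.
- **(UV3)** Distinct $x,y$, neither fixed by $\mathrm{Su}$, with $\mathrm{Pot}(x)=\mathrm{Pot}(y)$ or $\mathrm{Pot}(x)<\mathrm{Pot}(y)<\mathrm{Pot}(\mathrm{Su}(x))$.

Call $x$ a *$t$-witness* if $\mathrm{Pot}(x)\le t<\mathrm{Pot}(\mathrm{Su}(x))$. There is no $(2^m-1)$-witness. We may assume that $0^n$ is a $0$-witness, since otherwise it is a solution. Let $\mathrm{next}(t,x)$ be $x$ if $x$ is a $(t+1)$-witness, and $\mathrm{Su}(x)$ otherwise.

**Claim 2.1.** *Two distinct $t$-witnesses form a solution. If $x$ is a $t$-witness and $\mathrm{next}(t,x)$ is not a $(t+1)$-witness, then $x$ or $\mathrm{Su}(x)$ is a solution.*

**Proof.** The first statement is (UV3). In the second, $y=\mathrm{Su}(x)$ satisfies $\mathrm{Pot}(y)=t+1\ge\mathrm{Pot}(\mathrm{Su}(y))$. If neither $x$ nor $y$ satisfies (U1), then $\mathrm{Pr}(y)=x\ne y=\mathrm{Pr}(\mathrm{Su}(y))$. Hence $\mathrm{Su}(y)\ne y$, and $y$ satisfies (UV1). ∎

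## 3 Phantom games

Let $\delta=\epsilon/20$. Round each weight up to the nearest number of the form $\lfloor(1+1/\ln d)^i\rfloor$. This changes costs by a factor $e^{o(d)}$ and leaves $J\le d^{2\delta}$ distinct weights $w_1>\dots>w_J$. A player of weight $w_i$ has *class* $i$. Let $x_{e,j}(S)$ be the total weight on $e$ of the players of classes $1,\dots,j$.

We use the constants
$$\kappa=\lceil d^{1-9\delta}\rceil,\qquad M=\lceil e^{\ln^2d}\rceil,\qquad L=4J^2\kappa,$$
$$\theta_i=((d+1)M)^{i-1},\qquad h_j=\big((d+1)\theta_JM^{JL+2}\big)^{J-j}.$$
For a player $u$ of class $i$ we write $\theta_u=\theta_i$.

**Definition 3.1.** For $x\geq 1$, let
$$f_{k,j}(x)=\max_{t\in\{0,1,2,\dots\}}\ \kappa^{-t}(x+tw_j)^k .$$
For integers $x\geq0$, let $F_{k,j}(x)=f_{k,j}(1)+\dots+f_{k,j}(x)$. Put
$$\Psi(S)=\sum_e a_e\sum_{j=1}^J h_j\,F_{k_e,j}(x_{e,j}(S)).$$
In the *phantom game*, the cost $\hat c_u(S)$ is the amount by which $\Psi(S)$ drops when $u$ is removed.

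Thus $f_{k,j}$ imagines $t$ further players of class $j$ and discounts each by $\kappa$. The maximum is attained at some $t\le d$, so these costs are easy to compute. By definition, $\Psi$ is an exact potential of the phantom game.

The increments of $F_{k,j}$ are non-decreasing. Removing the players of a set $R$ one at a time therefore shows that, whenever $S$ and $S'$ agree outside $R$,
$$\Psi(S)-\Psi(S')\le\sum_{u\in R}\hat c_u(S).\tag{1}$$

**Properties of phantom games.** Define
$$\zeta=\max_{s\ge0}s^d\kappa^{-s}=\Big(\frac d{e\ln\kappa}\Big)^d,\qquad \lambda_0=\kappa^{d/\ln^2d}\zeta,\qquad \lambda=\lceil J^2\theta_Jh_1M^{JL+2}\lambda_0\rceil .$$
Since $J^4\kappa\ln^2d=o(d)$, we have
$$\lambda=e^{o(d)}\zeta\le e^{o(d)}\big(\beta_d/(1-9\delta)\big)^d.\tag{2}$$

**Claim 3.2.** *Let $f=f_{k,j}$, $F=F_{k,j}$, $x\ge1$, $s\ge1$ and $v\ge w_j$.*

*(a) $f$ is non-decreasing and $f(x)\ge x^k$. Moreover, $f\le f_{k,i}$ for $i\le j$, $f(x+w_j)\le\kappa f(x)$, and $f(sx)\le s^kf(x)$.*

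*(b) If $x\le sv$, then $f(x)\le\kappa^s\zeta v^k$.*

*(c) $f(x+sv)\le M^s\,(f(x)+\lambda_0v^k)$.*

*(d) For integers $1\le w\le x$, we have $F(x)-F(x-w)\ge wf(x)/(d+1)$.*

**Proof.** Part (a) is immediate from the definition. For (b), note that $\kappa^{-t}(x+tw_j)^k\le v^k\kappa^{-t}(s+t)^d\le\kappa^s\zeta v^k$.

For (c), suppose first that $x\ge vd/\ln^2d$. Then (a) gives $f(x+sv)\le(1+s\ln^2d/d)^df(x)\le M^sf(x)$. Otherwise (b) gives $f(x+sv)\le\kappa^s\lambda_0v^k$, and $\kappa\le M$.

For (d), part (a) gives $F(x)-F(x-w)\ge f(x)\int_{x-w}^x(t/x)^k\,dt\ge wf(x)/(k+1)$. ∎

**Claim 3.3.** *For every player and state, $c_u(S)/(d+1)\le\hat c_u(S)\le\lambda c_u(S)$.*

**Proof.** For the lower bound, keep only the term $j=J$ and use Claim 3.2(d). For the upper bound, consider a resource of $u$ with total load $x$. Only terms with $w_j\le w_u\le x$ contribute. By Claim 3.2(b) with $v=x$, each contributes at most $a_eh_1w_u\kappa\zeta x^{k_e}$. ∎

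**The stretch of phantom games.** The next lemma takes the place of the stretch bounds of [8]. Its last term involves the *original* costs. This is why the final guarantee is close to $\lambda$ rather than $\lambda^2$.

**Lemma 3.4.** *If the states $S$ and $S'$ agree outside a set $R$ of players, then*
$$\sum_{u\in R}\theta_u\hat c_u(S_{-u},s'_u)\le\frac14\sum_{u\in R}\theta_u\hat c_u(S)+\lambda\sum_{u\in R}c_u(S').$$

## 4 The algorithm

Let $n$ be the number of players. For a strategy $s$, put $A(s)=\sum_{e\in s}a_e$, and let $A_u$ be the minimum of $A(s)$ over the strategies of $u$. A player with $A_u=0$ can be given a free strategy and ignored.

Put $\Delta=\lambda(nw_1)^{d+1}$. Both $c_u(S)$ and $\hat c_u(S)$ lie in $[A(s_u),\Delta A(s_u)]$. Define
$$p=(d+1)(8d+9)\lambda,\qquad \Pi=12(d+1)\lambda n\theta_J\Delta^2,\qquad g=8\Delta^2\Pi .$$
Let $b_t=g^{1-t}\max_uA_u$ and $N_t=\{u:b_{t+1}<A_u\le b_t\}$. Let $N_m$ be the last non-empty set. Then $m$ is polynomial in the input length.

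> **Algorithm 1.**
> 1. Give each player $u$ a strategy $s$ with $A(s)=A_u$.
> 2. For each phase $t=1,\dots,m+1$, apply the following rules until neither applies.
>    - If a player of $N_t$ has a $2$-move in the phantom game, she plays a best response in the phantom game.
>    - If a player of $N_{t-1}$ has a $p$-move in the original game, she plays a best response in the original game.

Both kinds of best response minimize a sum of non-negative resource costs, so they can also be found in networks. Every strategy that $u$ ever uses has $A(s)\le\Delta A_u$. Hence both of her costs always lie in $[A_u,\Delta^2A_u]$.

**Lemma 4.1.** *Every move decreases $\Psi$. A move of the second kind decreases it by at least $8(d+1)\lambda$ times the mover's new original cost. Each phase has at most $n\Delta^2g^2$ moves.*

**Proof.** A move of the first kind decreases $\Psi$ by at least $A_u$. By Claim 3.3, a move of the second kind decreases $\Psi$ by at least $p/(d+1)-\lambda=8(d+1)\lambda$ times the new original cost. So every move of phase $t$ gains more than $b_{t+1}$. By (1), the total gain of the phase is at most $n\Delta^2b_{t-1}$. ∎

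The key property is that the players of $N_{t-1}$ who move in phase $t$ are almost as cheap as those of $N_t$.

**Lemma 4.2.** *The set $R$ of players who move in phase $t$ satisfies $\sum_{u\in R}A_u\le\Pi b_t$.*

**Proof.** Let $S$ and $S'$ be the states before and after the phase. Put
$$O=\sum_{u\in R}\theta_u\hat c_u(S),\qquad Y=\sum_{u\in R}c_u(S'),\qquad \eta=n\theta_J\Delta^2b_t .$$
In $S$, no player of $N_{t-1}$ has a $2$-move in the phantom game. The players of $N_t$ contribute at most $\eta$ to $O$. Lemma 3.4 therefore gives $O\le2(O/4+\lambda Y)+\eta$, that is,
$$O\le4\lambda Y+2\eta .$$

Let $c(u)$ be the original cost of $u\in R$ just after her last move in the phase. Consider a resource with latency $ax^k$ which, in $S'$, carries weight $z$ from outside $R$ and weight $y$ from $R$. Order its users in $R$ by the times of their last moves. Each of them, after her last move, shares the resource with the weight $z$ and with her predecessors. So the resource contributes at least
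$$a\int_z^{z+y}x^k\,dx\ge \frac{a\,y(z+y)^k}{d+1}$$
to $\sum_{u\in R}c(u)$. Hence $Y\le(d+1)\sum_{u\in R}c(u)$.

By Lemma 4.1 and (1), the players of $N_{t-1}$ contribute at most $O/(8(d+1)\lambda)$ to the last sum. Those of $N_t$ contribute at most $\eta$. Altogether $O\le O/2+(4(d+1)\lambda+2)\eta$, so $\sum_{u\in R}A_u\le O\le\Pi b_t$. ∎

**Proof of Theorem 1.1(a).** The running time is polynomial by Lemma 4.1.

Fix $u\in N_t$. After phase $t+1$ she has no $p$-move, and she never moves again. Compare the state at that time with the final state. A resource whose load differs belongs to the old or the final strategy of a later mover. By Lemma 4.2, the coefficients of these resources sum to at most
$$2\Delta\Pi\sum_{t'\ge t+2}b_{t'}\le4\Delta\Pi b_{t+2}.$$
So the cost of each strategy of $u$ changes by at most $4\Delta^2\Pi b_{t+2}\le A_u/2$. Each such cost is at least $A_u$, and therefore the final state is a $3p$-approximate equilibrium.

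Undoing the rounding of the weights loses a factor $e^{o(d)}$. The theorem follows from (2), because $1/(1-9\delta)<1+\epsilon$. ∎

## 5 The lower bound

The reduction performs a binary search for the last $t$ that has a witness. A circuit can be embedded in a game, but each layer must have smaller costs than the previous one. The search also needs a channel in the opposite direction, so that a witness computed by the cheapest players reaches the most expensive ones. We call such a channel an *amplifier*. It carries an encoding of the witness, which we describe first.

**Proofs that verify their own bits.** Given a set $P$ of positions, a *literal* $(p,b)$ is the statement that position $p$ holds the bit $b$.

**Lemma 5.1.** *There are absolute constants $q$ and $\gamma>0$ for which the following can be computed in polynomial time from a UEOPL instance:*

- *a set $P\supseteq[n]$ and a circuit computing an assignment $\pi(t,x)\in\{0,1\}^P$, whose first $n$ bits are $x$ whenever $x$ is a $t$-witness;*
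- *for each $p\in P$, a list of $N$ checks, each reading $q$ distinct positions that include $p$;*
- *a circuit which, given $t$ and a literal $(p,b)$, specifies a non-empty set of accepted $q$-bit strings for each check of $p$. We call the result the test $(t,p,b)$.*

*They have two properties.*

*(i) If $x$ is a $t$-witness and $\pi(t,x)_p=b$, then $\pi(t,x)$ satisfies all checks of the test $(t,p,b)$.*

*(ii) From any assignment violating at most $\gamma N$ checks of this test, one can compute in polynomial time a $t$-witness $x'$ with $\pi(t,x')_p=b$.*

**A packing problem for each test.** Fix a small absolute constant $\alpha>0$ with $8q\alpha+2\sqrt\alpha\le\gamma$. Put
$$T=\lceil5\log d/\alpha\rceil,\qquad U=[N]^T,\qquad \Sigma=(\{0,1\}^q)^T,\qquad \sigma=|\Sigma|,\qquad V=U\times\Sigma .$$
Note that $d\le\sigma\le d^{O(1)}$.

Given $p$, a pair $(u,a)\in V$ names $T$ checks of $p$ and proposes values for the positions they read. In this way it *asserts* $qT$ literals. It is *correct* for an assignment if all these literals hold. It is *admissible* for a test if all $T$ checks accept the proposed values.

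**Lemma 5.2.** *There is $B_0=((1-o(1))\beta_d)^d$ with the following property. For each $p$, one can compute in polynomial time a distribution over sets $Z\subseteq V$ such that:*

*(i) Each $Z$ has $\sigma$ elements and, for every assignment, contains exactly one correct pair. Each element of $V$ lies in $Z$ with probability $1/|U|$.*

*(ii) Let $X$ be a set of at least $|U|/8$ pairs that are admissible for a test $(t,p,b)$. If $\mathbb E|Z\cap X|^d<B_0$, then one can compute from $X$, in polynomial time, an assignment violating at most $\gamma N$ checks of the test.*

**Parameters.** Let
$$\rho=\lceil((1-\epsilon)\beta_d)^d\rceil,\quad \Gamma=\lceil3/\epsilon\rceil,\quad Q=(1+1/\Gamma)^d,\quad K=\sigma d^2,\quad r=2\sigma d^2,$$
$$B=\frac{B_0}{8\sigma},\qquad \eta=\frac1{3rqTQ},\qquad \tau=5\rho(\sigma+1)^d,\qquad \nu=e^{-d^2/4}.$$
For large $d$ we have $d^2\le Q\le\sigma^d$, $B\le\sigma^d$, and
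$$\eta B>4\rho Q,\qquad K^d>\rho\tau,\qquad \nu K(K+1)^d\le\eta.\tag{3}$$
The first inequality in (3) holds because $(1-\epsilon)(1+\epsilon/3)^2<1$.

Let $L=\lceil C_1\ln d\rceil$, where $C_1$ depends only on $\epsilon$ and is chosen in Claim 5.3. Put $w_\ell=K\Gamma^{L+1-\ell}$ for $0\le\ell\le L+1$. All weights will be integers at most $w_0\le d^C$.

A player's weight multiplies the costs of all her strategies equally. So in this section "cost" means the sum of her latencies. In a $\rho$-approximate equilibrium, nobody uses a strategy that costs more than $\rho$ times another of her strategies.

**Wires and gates.** A *wire* is a set of players with strategies $0$ and $1$. It *carries* $b$ if all of them play $b$. It acts on other players through *output resources*, which we add to its strategies as needed. Its *demand* is the sum of the largest possible latencies of these resources. Each wire has a *scale* $s>0$, which will be at least its demand.

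There are three kinds of wire.

- A *constant* is one player of weight $K$, with a private resource and only one of the two strategies.
- A *reader* is one player of weight $K$, described below.
- The output of a *NOR gate*, with one or two input wires, consists of $Kw_0$ players of weight one. For each of them, strategy $0$ contains a private resource with latency $3\rho s x^d$. Strategy $1$ contains a resource with latency $sx^d$. This resource is also added to strategy $1$ of players of total weight $K$ from each input wire.

Suppose all inputs of a gate carry $0$. Then strategy $1$ costs at most $2s$ and strategy $0$ at least $3\rho s$. Suppose instead that some input carries $1$. Then strategy $1$ costs at least $K^ds$ and strategy $0$ at most $4\rho s$. By (3), gates therefore compute correctly in every $\rho$-approximate equilibrium.

A gate of scale $s$ adds at most $Gs$ to the demand of each input, where $G=Kw_0(2K+1)^d$.

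**Blocks.** An amplifier is a chain of *blocks*. A block has an input wire and a reader for each position of $P$, and levels $0,\dots,L$ between them. Each level contains one object for each literal. Players of the next level observe such an object through *sensors*. A sensor is a fresh set of resources with one *owner* and a *strength* $s>0$.

*Level 0.* Using at most two NOR gates on the input wire of $p$, we form for each literal $(p,b)$ a wire that carries $1$ exactly when the literal is false. A sensor on it is a single resource with latency $s(x/w_0)^d$. The resource is added to strategy $1$ of $\sigma w_0$ players of that wire.

*Cells.* At a level $\ell\ge1$, the object for a literal is a *cell*. It has one *member* of weight $w=w_\ell$ for each $v=(v_1,\dots,v_r)\in V^r$.

A *room* is an axis-parallel line of $V^r$, so there are $r|V|^{r-1}$ rooms. Member $v$ lies in one room for each direction $j\in[r]$, and in that room she is identified with the pair $v_j$. Her strategy determines which of her rooms she *enters*.

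A sensor on the cell has one resource for each room and each set $Z$ of Lemma 5.2, with latency
$$\frac{s\cdot\mathbb P[Z]}{r|V|^{r-1}}\,(x/w)^d .$$
A member who enters the room uses this resource if her pair lies in $Z$. The owner has weight $w/\Gamma$. If $X\subseteq V$ denotes the set of occupants of a uniformly random room, then using the whole sensor costs the owner
$$s\cdot\mathbb E\,(|Z\cap X|+1/\Gamma)^d.\tag{4}$$
At every level, a sensor costs its owner at most $(\sigma+1)^ds$.

Let $\Omega$ be the total strength of the sensors on the cell, and put $\omega=\Omega/|V|^r$. By Lemma 5.2(i), the coefficients of $(x/w)^d$ on the resources that a member uses by entering one room sum to $\omega\sigma/r=\omega/(2d^2)$.

*Strategies of members.* A member $v$ may *exit*, using only a private resource with latency $\tau\omega(x/w)^d$. Otherwise she selects exactly $d^2$ directions and uses her *push resource*. For each selected direction $j$, she also

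- enters her room in direction $j$;
- uses $qT$ sensors of her own, each of strength $\eta\omega$, on the level-$(\ell-1)$ objects of the literals asserted by $v_j$;
- uses her *guard resource* for $j$.

Push and guard resources have latency $\omega(x/w)^d$.

The amplifier has a *guard wire* for each literal $(p,b)$ and each pair in $V$, shared by all its blocks and levels. The guard resource of $v$ for $j$ is added to strategy $1$ of $Kw$ players of the guard wire for the cell's literal and the pair $v_j$. We say that the guards are *set to $t$* if each guard wire carries $1$ when its pair is inadmissible for $(t,p,b)$, and $0$ otherwise.

*Pushers.* For each $(u_1,\dots,u_r)\in U^r$, the cell has $K$ *pushers* of weight $w$. For each of the $rqT$ positions read by $u_1,\dots,u_r$, counted with multiplicity, a pusher owns two sensors at level $\ell-1$, one for each value of the position. These have strength $\omega'=\eta\sigma^r\omega/K$.

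A pusher's strategies are the tuples $(b_1,\dots,b_r)\in\Sigma^r$. Such a strategy uses her sensors on the $rqT$ literals asserted by the pairs $(u_j,b_j)$. It also uses the push resource of every member $((u_1,a_1),\dots,(u_r,a_r))$ with $a_j=b_j$ for fewer than $d^2$ indices $j$. A random tuple $a$ has $2d^2$ agreements in expectation, so by the Chernoff bound there are at most $\nu\sigma^r$ such members.

*Readers.* Strategy $b$ of the reader of $p$ uses a sensor on the level-$L$ cell of $(p,b)$. The strength of this sensor is the reader's scale.

The scales of the readers determine all strengths, from level $L$ downwards. Every cell has $\Omega>0$, because the checks of $p$ read $p$.

**Claim 5.3.** *For suitable $C_1$, the total demand that a block places on its input wires is at most half the total scale of its readers.*

**Proof.** The members of a cell own sensors of total strength $rqT\eta\Omega$, and its pushers own twice as much. So the total strength drops by exactly a factor $Q$ from each level to the one below.

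Give the wires of level $0$ scales equal to their demands. The ratio in the claim is then at most
$$4G^2(\sigma+1)^dQ^{-L}\le d^{O(d)}(\Gamma^2/Q)^L,$$
where the implied constant does not depend on $C_1$. Since $Q$ is exponential in $d$, this is at most $1/2$ for large $C_1$. ∎

The next lemma is the heart of the reduction.

**Lemma 5.4.** *Consider a $\rho$-approximate equilibrium in which the guards are set to $t$ and the input wires of a block carry $\pi=\pi(t,x)$ for a $t$-witness $x$. Then either the readers carry $\pi$, or one can compute a $t$-witness $x'\ne x$ in polynomial time.*

**Proof.** Truth of literals and correctness of pairs refer to $\pi$. Say that a level *displays* $\pi$ if every sensor of strength $s$ on that level would cost its owner at most $Qs$ when its literal is true, and at least $Bs$ when its literal is false.

Level $0$ displays $\pi$. Assume that level $\ell-1$ does, and consider a cell of level $\ell$.

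*Step 1: pushers are correct.* By (3), a pusher pays at most $\nu\sigma^r(K+1)^d\omega\le\omega'$ on push resources. So her strategy that asserts only true literals costs at most $(rqTQ+1)\omega'\le\omega'/\eta$. Any other strategy costs at least $B\omega'>\rho\omega'/\eta$. She therefore uses the former.

Call a member a *seed* if fewer than $d^2$ of her pairs are correct. The push resource of a seed is used by $K$ pushers, and that of any other member by none. Since $K^d>\rho\tau$, all seeds exit. By the same inequality, the guards prevent any member from selecting a direction whose pair is inadmissible.

*Step 2: true cells are uncongested.* Suppose the cell's literal is true. By Lemma 5.1(i), correct pairs are admissible. We show that no member selects a direction whose pair is incorrect, by induction on her number of correct pairs. This holds for seeds.

Let $v$ be any other member, and consider a strategy that selects $d^2$ directions with correct pairs. Let $j$ be one of them. A member $v'$ of the corresponding room differs from $v$ only in coordinate $j$. If $v'_j$ is incorrect, then $v'$ has fewer correct pairs than $v$, so by induction she has not entered the room.

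Each $Z$ contains only one correct pair. Hence $v$ would share each resource of this room with at most the owner of its sensor. Counting rooms, her own sensors, guard resources and the push resource, the strategy costs at most
$$Q\omega/2+d^2qTQ\eta\omega+d^2\omega+\omega\le4Q\omega .$$
A strategy with an incorrect pair uses a sensor on a false literal. It costs at least $B\eta\omega>4\rho Q\omega$, so she does not use it. This completes the induction.

Thus $|Z\cap X|\le1$ in every room, and (4) is at most $Qs$.

*Step 3: false cells are congested.* Suppose the cell's literal $(p,b)$ is false. A member who is not a seed and has at least $d^2$ admissible pairs has a strategy of cost at most $4(\sigma+1)^d\omega<\tau\omega/\rho$. So she does not exit.

Every check accepts some string, so a random pair is admissible with probability at least $1/\sigma$. By the Chernoff bound, at most a fraction $2\nu\le1/2$ of the members exit. The average room therefore has at least $d^2|V|/(2r)=|U|/4$ occupants. No room has more than $\sigma|U|$. Hence at least a fraction $1/(8\sigma)$ of the rooms have at least $|U|/8$ occupants, all admissible.

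If one of these rooms has $\mathbb E|Z\cap X|^d<B_0$, then Lemmas 5.2(ii) and 5.1(ii) yield a $t$-witness $x'$ with $\pi(t,x')_p=b\ne\pi_p$. In that case $x'\ne x$ and we are done. Otherwise (4) is at least $sB_0/(8\sigma)=Bs$.

So, unless a second witness is found, every level displays $\pi$. A reader of scale $s$ then pays at most $(Q+1)s$ for the true value and at least $Bs$ for the false one. By (3), she carries the true value. ∎

**Amplifiers.** Suppose that scales of total $s\ge1$ are prescribed for the output readers of an amplifier. Chain $\lceil\log s\rceil+1$ blocks. The readers of each block serve as the input wires of the next, with scales equal to their demands.

By Claim 5.3, the total demand on the input wires of the chain is at most $1$. The strengths of all sensors on cells sum to at most $8s$. The guard resources of a cell have total coefficient $r\Omega$. So the demand on each guard wire is at most $8r(K+1)^ds$.

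**Proof of Theorem 1.1(b).** Start with the constants $(t_0,x_0)=(0,0^n)$. For $i=1,\dots,m$, build the following stage.

1. Gates compute $t'_i=t_{i-1}+2^{m-i}$ and set the guards of a new amplifier to $t'_i$.
2. Let $y_i$ be the first $n$ output bits of this amplifier. Gates compute $(t_i,x_i)=(t'_i,y_i)$ if $y_i$ is a $t'_i$-witness, and $(t_i,x_i)=(t_{i-1},x_{i-1})$ otherwise.

Finally, gates compute $z=\mathrm{next}(t_m,x_m)$ and place $\pi(t'_i,z)$ on the input wires of amplifier $i$, for every $i$.

We assign scales in the reverse order of this description. Each wire outside the amplifiers, and each output reader, receives scale one plus its demand. For the demands that an amplifier places on its input and guard wires, we use the two bounds above. There is no circularity, because the bound for input wires is the constant $1$.

Each gate increases the largest scale by at most a polynomial factor. So the scales have polynomially many bits, and the amplifiers have polynomially many blocks. Since $r$ and $T$ are constants, the game has polynomial size.

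Take any $\rho$-approximate equilibrium. Constants and readers are single players, so they carry bits, and all gates compute correctly from them. In particular, $x_m$ is a $t_m$-witness. By Claim 2.1, either we have a solution or $z$ is a $(t_m+1)$-witness.

Since $t_m\ne2^m-1$, some stage rejected its $y_i$. The last such stage has $t'_i=t_m+1$, so its amplifier receives the encoding of the $t'_i$-witness $z$. Apply Lemma 5.4 to its blocks in turn. Because $y_i\ne z$, we obtain a second $t'_i$-witness, and with it a solution. ∎

## 6 Conclusions and open problems

For games of large degree with moderate weights, the computational threshold is $((1+o(1))d/(e\ln d))^d$, assuming that UEOPL is intractable. Several questions remain.

For unrestricted weights, Theorem 1.1(b) and [17] determine the exponent $d^{(1+o(1))d}$, but we do not know whether the Bell rate can be attained. Our lower bound uses unequal weights, so unweighted games might admit a better base. The reduction needs two witnesses to yield a solution (Step 3 of Lemma 5.4), and for this reason it does not prove PLS-hardness. Finally, our bounds are asymptotic in $d$, and the exact threshold for linear latencies is open.

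## Appendix A. Omitted proofs from Section 3

### A.1 Proof of Lemma 3.4

It suffices to prove the inequality for a single resource with latency $x^k$. Write $f_j=f_{k,j}$, $F_j=F_{k,j}$, $x_j=x_{e,j}(S)$ and $x_0=0$.

Let $z$ be the weight on the resource from outside $R$. Let $\ell_i$ and $y_i$ be the weights on it of the class-$i$ players of $R$ in $S$ and in $S'$, respectively. Put $y=\sum_iy_i$ and $v=z+y$.

The resource contributes $yv^k$ to the last sum of the lemma. It contributes $O=\sum_{i\le j}O_{ij}$ to the middle sum and at most $\sum_{i\le j}I_{ij}$ to the first, where
$$O_{ij}=\theta_ih_j\frac{\ell_i}{w_i}\big(F_j(x_j)-F_j(x_j-w_i)\big),\qquad I_{ij}=\theta_ih_j\frac{y_i}{w_i}\big(F_j(x_j+w_i)-F_j(x_j)\big).$$
Here $O_{ij}=0$ if $\ell_i=0$. It is enough to show that, whenever $y_i>0$,
$$I_{ij}\le\frac{O}{4J^2}+\frac{\lambda}{J^2}\,yv^k .$$
In this situation $v\ge w_i\ge w_j$, and $I_{ij}\le\theta_ih_jyf_j(x_j+v)$.

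Let $b\le j$ be the largest index with $\ell_b\ge Lv$, or $b=0$ if there is none. Then $x_j\le x_b+(JL+1)v$. If $b\ge1$, Claim 3.2(d) gives
$$\frac{\theta_bh_b\,y\,f_b(x_b)}{d+1}\le\frac{O_{bb}}L\le\frac O{4J^2}.\tag{5}$$
There are four cases.

- **$b=0$.** By Claim 3.2(b), $f_j(x_j+v)\le\kappa^{JL+2}\zeta v^k$. Hence $I_{ij}\le\lambda yv^k/J^2$.
- **$1\le b<j$.** By Claim 3.2(a) and (c), $f_j(x_j+v)\le M^{JL+2}(f_b(x_b)+\lambda_0v^k)$. Since $\theta_ih_jM^{JL+2}\le h_b/(d+1)$, the first summand is covered by (5). The second contributes at most $\lambda yv^k/J^2$.
- **$b=j>i$.** Here $f_j(x_j+v)\le M(f_j(x_j)+\lambda_0v^k)$ and $\theta_iM\le\theta_j/(d+1)$. We conclude in the same way.
- **$b=j=i$.** The inequality $f_i(x+w_i)\le\kappa f_i(x)$ gives $I_{ii}\le\kappa(y_i/\ell_i)O_{ii}\le\kappa O/L=O/(4J^2)$. ∎

## Appendix B. Omitted proofs from Section 5

### B.1 Proof of Lemma 5.1

The statement is close to the correctable canonical proofs of [9, 18]. We derive the form we need from the tools of [2], together with the quotient polynomials of [3].

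A *system* for a circuit $\mathcal C$ consists of the following.

- A set of positions, each holding a word. An assignment of words is a *table*.
- An encoder $\pi$ from satisfying inputs to tables. Each input bit is the first bit of the word at a designated position.
- A decoder from tables to inputs.
- For each position $p$, a test $\mathcal T_p$. This is an explicitly listed distribution over checks, each reading $O(1)$ words.

We require that encodings pass all checks. We also require *soundness*, for some absolute constant $\gamma\in(0,1)$: if a table $g$ fails $\mathcal T_p$ with probability at most $\gamma$, then $g$ decodes to a satisfying input $x$, and $g_p=\pi(x)_p$.

The *width* of a system bounds the word length and the circuit size of the checks. Its *cost* bounds the time for construction, encoding and decoding. Let $s$ be the size of $\mathcal C$.

**Step 1: one-bit words and cost $2^{\mathrm{poly}(s)}$.** Let $v$ be the vector of wire values over $\mathbb F_2$. Store $v^{\top}Av$ at position $A$, for every matrix $A$. The Hadamard verifier of [2] makes $O(1)$ queries and accepts encodings. It rejects with constant probability any table that is not $1/10$-close to the encoding of a satisfying input.

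The test $\mathcal T_A$ runs this verifier and checks $g_A=g_{A+R}+g_R$ for a random matrix $R$. If the table is close to an encoding but $g_A$ is wrong, this check fails with probability at least $4/5$. Decode by exhaustive search.

**Step 2: width $\mathrm{polylog}(s)$ and cost $\mathrm{poly}(s)$.** Assume that $s$ is large and that $\mathcal C$ consists of NAND gates. Put $h=\lceil\log s\rceil$, $k=\lceil\log s/\log h\rceil$ and $D=5kh$. Take a prime field $\mathbb F$ with $D^4\le|\mathbb F|\le2D^4$, so that $|\mathbb F|^{k}=\mathrm{poly}(s)$. Name the wires by elements of $H^k$, where $H=\{0,\dots,h-1\}$.

Satisfying inputs correspond bijectively to the solutions $f:H^k\to\mathbb F$ of a system of equations
$$A_1f(x)f(y)+A_2f(z)+A_3=0,$$
one for each $(x,y,z)\in H^{3k}$. A gate $z$ with inputs $x,y$ gives the equation $f(x)f(y)+f(z)=1$. A triple $(x,x,x)$ states that an input is Boolean, that the output is $1$, or that an unused name has value $0$. All other equations are trivial.

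Extend $f,A_1,A_2,A_3$ to polynomials of individual degrees below $h$. The left side becomes a polynomial $P_f$ in $3k$ variables, of total degree at most $D$. It vanishes on $H^{3k}$ if and only if
$$P_f=\sum_{i=1}^{3k}Q_i\prod_{a\in H}(X_i-a)\tag{6}$$
for polynomials $Q_i$ of total degree at most $D$, with $\deg_{X_j}Q_i<h$ for $j<i$. Successive division shows that the $Q_i$ exist and are unique.

Let $F=(f,Q_1,\dots,Q_{3k})$, viewed as a function on $\mathbb F^{3k}$. Since the characteristic exceeds $D$, each restriction on an individual degree says that a finite difference of order at most $h$ vanishes. This includes the restriction that $f$ depends only on the first $k$ variables.

Together with (6), this gives a list of polynomial identities of degree at most $3D$. Among maps of total degree at most $D$, they characterize those that arise from satisfying inputs. Evaluating them at a point $x$ requires $F$ at no more than $3k(h+1)+3\le D$ points. Fix a curve $\phi_x$ of degree at most $D$ through these points.

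The encoding stores the value of $F$ at each point. It also stores, as vectors of univariate polynomials, the restrictions of $F$ to each parametrized line (degree at most $D$) and to each curve $\phi_x$ (degree at most $D^2$). Checks reject malformed words, and the decoder reads them as zero. We use three procedures.

- *Point$(x)$.* Choose a random line through $x$. Compare its word with the point words at $x$ and at a random other parameter value.
- *Curve$(\phi)$*, for a line or curve $\phi$. Compare its word with the point word at $\phi(a)$ for a random $a$, and run Point$(\phi(a))$.
- *Global.* Compare the word of a random line with that of a random point on it. Also choose a random $x$, run Curve$(\phi_x)$, and check the identities at $x$ using the word of $\phi_x$.

The test $\mathcal T_p$ runs Global and either Point$(p)$ or Curve$(p)$. Suppose it fails with probability at most a small constant $\gamma$.

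The low-degree test of [2] states that there are constants $c,\gamma_0>0$ with the following property. If $|\mathbb F|\ge cD^3$ and a scalar table fails the random line–point comparison with probability at most $\gamma\le\gamma_0$, then it is $2\gamma$-close to a polynomial of total degree at most $D$.

Apply this to every linear combination of the components. By the distance of the code, the resulting polynomials depend linearly on the combination. A random combination detects a wrong vector with probability at least $1/2$. So the point table is $4\gamma$-close to a map $F$ of degree at most $D$. The decoder recovers $F(x)$ by Reed–Solomon decoding on all lines through $x$ and a majority vote, and reads the input from $f$.

We now bound the failure probabilities.

- If the word at $x$ is not $F(x)$, then Point$(x)$ passes with probability at most $D/(|\mathbb F|-1)+4\gamma\le1/2$.
- If the word of $\phi$ is not $F\circ\phi$, the two differ at all but $D^2$ parameter values. At each such value, either the comparison fails or the point word is wrong. So Curve$(\phi)$ fails with probability at least $1/3$.
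- If $F$ violates an identity, it does so at all but a fraction $3D/|\mathbb F|$ of the points. Then Global fails with probability at least $1/4$.

Hence $F$ arises from a satisfying input, and the word at $p$ is the right one.

**Step 3: composition.** Fix a systematic binary code $E$ with polynomial-time encoding and relative distance $\delta_0>0$. Take an outer system with soundness constant $\gamma$ whose checks read at most $q_0$ words. For each position $p$, add a trivial check $c_p$ that reads only $p$.

For each check $c$, build an inner system, with soundness constant $\gamma'$, for the circuit that accepts exactly the tuples $(E(a_1),E(a_2),\dots)$ such that $c$ accepts $(a_1,a_2,\dots)$. The new table is the union of the inner tables, with the natural encoder. To decode, obtain a word $g_p$ from the inner table of each $c_p$, and apply the outer decoder to $g$.

The procedure *Link$(c)$* picks a random position $p$ read by $c$ and a random coordinate of its codeword. It runs the inner tests of this input bit in the systems of $c$ and of $c_p$, and compares the two bits.

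Suppose Link$(c)$ fails with probability at most $\gamma_1=\gamma'\delta_0/(2q_0)$. By Markov's inequality, for each $p$ all but a fraction $\delta_0/2$ of the coordinates have conditional failure probability at most $\gamma'$. By inner soundness, both tables decode to codewords that agree on these coordinates, and so the codewords are equal. Thus the table of $c$ decodes to the tuple of the codewords $E(g_p)$, and $c$ accepts $g$.

The new test of a position in the system of $c$ runs three things: the inner test of that position, Link$(c)$, and, for each $p$ read by $c$, Link$(c')$ for a check $c'$ drawn from $\mathcal T_p$.

Suppose it fails with probability at most $\gamma\gamma_1$. Then $g$ fails each such $\mathcal T_p$ with probability at most $\gamma$. So $g$ decodes to a satisfying input, and the words $g_p$ read by $c$ are the right ones. By Link$(c)$, the inner table decodes to the right input. By the inner test, the position holds the right word. The composition is therefore a system, and its width is within a constant factor of the inner width.

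Composing Step 2 with itself gives width $\mathrm{poly}(\log\log s)$. Composing the result with Step 1 gives one-bit words at polynomial cost.

**Step 4: the final tests.** Apply this to the circuit that accepts exactly the pairs $(x,E(t))$ in which $x$ is a $t$-witness. The test $(t,p,b)$ runs $\mathcal T_p$ and checks that $g_p=b$. It also picks a random coordinate of $E(t)$, runs the test of that input bit, and compares the bit with $E(t)$.

The positions read do not depend on $t$ or $b$. Property (i) is clear. Property (ii) follows by the argument used for Link, with a smaller constant $\gamma$.

To obtain uniform lists, let $N_0$ bound the number of checks in any test. Replace a check of probability $\mu$ by $\lceil\mu N_0\rceil$ copies, and add further copies until there are $2N_0$. Then split each check into two, which additionally accept whenever the first bit read is $0$, respectively $1$. All accepted sets are now non-empty, and these changes cost a factor of at most four in $\gamma$. Finally, pad each check to $q$ distinct positions. ∎

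### B.2 Proof of Lemma 5.2

The sets $Z$ are a variant of the partition systems of [13, 21]. The decoding uses entropy arguments in the style of parallel repetition [14, 19, 22].

**The distribution.** Draw $u\in U$ uniformly. Independently for each $i\le T$, let $j_i=0$ with probability $1/2$, and otherwise let $j_i$ be uniform in $[q]$. The *question* $z$ has $z_i=\star$ if $j_i=0$. Otherwise $z_i$ is the $j_i$-th position read by check $u_i$.

A check reads distinct positions, so $u$ and $z$ determine the $j_i$. The *answer* of $a\in\Sigma$ is the string of the bits $a_i[j_i]$ with $j_i\ne0$.

To draw $Z$, first draw $z$. For each possible answer $y$, independently draw $u_y$ from the conditional law of $u$ given $z$. Let $Z$ consist of all pairs $(u_y,a)$ in which $a$ has answer $y$.

Each answer accounts for an equal share of $\Sigma$, so $|Z|=\sigma$. An assignment determines a single answer to $z$, so exactly one pair of $Z$ is correct. Given $z$, a pair $(u,a)$ lies in $Z$ with probability $\mathbb P[u\mid z]$, which averages to $1/|U|$. This proves (i).

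**Few answers are light.** Let $k=\lfloor d/\ln d\rfloor$ and $B_0=k^{d-k}(\alpha/16)^k$. This is $((1-o(1))\beta_d)^d$.

Let $X$ be as in (ii). Put $\xi=|X|/|U|\ge1/8$ and $Y=|Z\cap X|$. Since $\mathbb EY^d<B_0\le d^d$, we have $\mathbb EY^2\le d^2$.

Let $n(u,z,y)$ be the number of $a$ with $(u,a)\in X$ and answer $y$. Let $\mu(z,y)=\mathbb E[n(u,z,y)\mid z]$. Given $z$, the variable $Y$ is the sum of the independent variables $n(u_y,z,y)$.

Let $\mathbb Q$ be the experiment that draws $(u,a)$ uniformly from $X$, then draws the $j_i$, and thus obtains a question $z$ and an answer $y$. Then
$$\mathbb Q(z,y)=\frac{\mathbb P[z]\,\mu}{\xi},\qquad \mathbb Q(u\mid z,y)=\mathbb P[u\mid z]\,\frac n\mu,\qquad \mathbb Q(y\mid z)=\frac{\mu}{\mathbb E[Y\mid z]}.\tag{7}$$
Call $(z,y)$ *light* if $\mu(z,y)\le d^{-2}$. Let $\chi$ be the $\mathbb Q$-probability of a light pair. We claim that $\chi<\alpha$.

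Suppose not. Let $\mu_z$ be the sum of $\mu(z,y)$ over the light answers $y$, so that $\mathbb E\mu_z=\xi\chi\ge\alpha/8$. Replacing a non-negative integer variable by a Bernoulli variable of the same mean cannot increase the expectation of a convex function. Hence $\mathbb EY^d\ge\mathbb EY_0^d$, where, given $z$, the variable $Y_0$ is a sum of independent Bernoulli variables with the light means.

The $k$-th factorial moment of $Y_0$ given $z$ is at least $(\mu_z-kd^{-2})_+^k$. By Jensen's inequality, its average is at least $(\alpha/16)^k$. Since
$$Y_0^d\ge k^{d-k}\,Y_0(Y_0-1)\cdots(Y_0-k+1),$$
we get $\mathbb EY^d\ge B_0$, a contradiction.

**Entropy bounds.** By (7), $\mathbb E_{\mathbb Q}[1/\mu]\le2^{T+3}$. Jensen's inequality on the light pairs gives
$$\mathbb E_{\mathbb Q}\log(1/\mu)\le2\log d+\chi\log(2^{T+3}/\chi)\le2\log d+\alpha T+4 .$$
Both $\mathbb E_{\mathbb Q}\,n$ and $\mathbb E_{\mathbb Q}\,\mathbb E[Y\mid z]$ are at most $\mathbb EY^2/\xi\le8d^2$. Write $\mathrm D$ for relative entropy and $\mathrm H$ for entropy under $\mathbb Q$. From (7), Jensen's inequality and the choice of $T$, we obtain
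$$\mathbb E_{\mathbb Q}\,\mathrm D\big(\mathbb Q(u\mid z,y)\,\big\|\,\mathbb P[u\mid z]\big)\le2\alpha T,\qquad \mathrm H(y\mid z)\le2\alpha T.\tag{8}$$

**Decoding.** Let $W_i$ consist of the question and the answer outside coordinate $i$. Under $\mathbb Q$, the variable $j_i$ is independent of $(u,a,W_i)$. Put
$$D_i=\mathbb E_{\mathbb Q}\,\mathrm D\big(\mathbb Q(u_i\mid W_i)\,\big\|\,\text{uniform}\big),\qquad H_i=\mathrm H(y_i\mid W_i,z_i,\,j_i\ne0).$$

The law $\mathbb P[u\mid z]$ is a product measure, uniform on the coordinates with $z_i=\star$. By superadditivity of relative entropy, $\frac12\sum_iD_i$ is at most the first quantity in (8). By the chain rule, and because conditioning reduces entropy, $\frac12\sum_iH_i$ is at most the second. So there are an index $i$ and a value $w$ of $W_i$ for which the conditional divergence and the conditional entropy sum to at most $8\alpha$.

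Condition on $W_i=w$. Assign to each position $p'$ the more likely value of $y_i$ given $z_i=p'$, choosing arbitrarily if this event is impossible. The probability of the less likely value of a bit is at most its entropy. So, given $j_i\neq0$, this assignment disagrees with $y_i$ with probability at most $8\alpha$.

Hence the assignment agrees with all $q$ bits of $a_i$ with probability at least $1-8q\alpha$. When it does, it satisfies check $u_i$, because $(u,a)$ is admissible. By Pinsker's inequality, $u_i$ is within total variation distance $2\sqrt\alpha$ of uniform. The assignment therefore violates at most a fraction $8q\alpha+2\sqrt\alpha\le\gamma$ of the checks.

For fixed $d$, all sample spaces have polynomial size, so we can try every pair $(i,w)$. ∎

## References

[1] H. Ackermann, H. Röglin, and B. Vöcking. On the impact of combinatorial structure on congestion games. *Journal of the ACM*, 55(6), 2008.

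[2] S. Arora, C. Lund, R. Motwani, M. Sudan, and M. Szegedy. Proof verification and the hardness of approximation problems. *Journal of the ACM*, 45(3), 1998.

[3] E. Ben-Sasson and M. Sudan. Short PCPs with polylog query complexity. *SIAM Journal on Computing*, 38(2), 2008.

[4] V. Bilò, A. Fanelli, L. Gourvès, C. Tsoufis, and C. Vinci. Minimizing Rosenthal's potential in monotone congestion games. arXiv:2408.11489.

[5] N. Bitansky, O. Paneth, and A. Rosen. On the cryptographic hardness of finding a Nash equilibrium. In *FOCS*, 2015.

[6] I. Caragiannis and A. Fanelli. On approximate pure Nash equilibria in weighted congestion games with polynomial latencies. arXiv:1902.07173.

[7] I. Caragiannis, A. Fanelli, N. Gravin, and A. Skopalik. Efficient computation of approximate pure Nash equilibria in congestion games. In *FOCS*, 2011.

[8] I. Caragiannis, A. Fanelli, N. Gravin, and A. Skopalik. Approximate pure Nash equilibria in weighted congestion games: existence, efficient computation, and structure. arXiv:1107.2248.

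[9] A. Chiesa, T. Gur, and I. Shinkar. Relaxed locally correctable codes with nearly-linear block length and constant query complexity. *SIAM Journal on Computing*, 51(6), 2022.

[10] G. Christodoulou, M. Gairing, Y. Giannakopoulos, D. Poças, and C. Waldmann. Existence and complexity of approximate equilibria in weighted congestion games. arXiv:2002.07466.

[11] A. Fabrikant, C. H. Papadimitriou, and K. Talwar. The complexity of pure Nash equilibria. In *STOC*, 2004.

[12] J. Fearnley, S. Gordon, R. Mehta, and R. Savani. Unique end of potential line. arXiv:1811.03841.

[13] U. Feige. A threshold of ln n for approximating set cover. *Journal of the ACM*, 45(4), 1998.

[14] U. Feige and J. Kilian. Two-prover protocols: low error at affordable rates. *SIAM Journal on Computing*, 30(1), 2000.

[15] M. Feldotto, M. Gairing, G. Kotsialou, and A. Skopalik. Computing approximate pure Nash equilibria in Shapley value weighted congestion games. In *WINE*, 2017.

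[16] M. Fischer, M. Gairing, and D. Paccagnan. Fair interventions in weighted congestion games. arXiv:2311.16760.

[17] Y. Giannakopoulos, G. Noarov, and A. S. Schulz. Computing approximate equilibria in weighted congestion games via best-responses. arXiv:1810.12806.

[18] T. Gur, G. Ramnarayan, and R. D. Rothblum. Relaxed locally correctable codes. In *ITCS*, 2018.

[19] T. Holenstein. Parallel repetition: simplification and the no-signaling case. *Theory of Computing*, 5, 2009.

[20] P. Hubáček and E. Yogev. Hardness of continuous local search: query complexity and cryptographic lower bounds. In *SODA*, 2017.

[21] D. Paccagnan and M. Gairing. In congestion games, taxes achieve optimal approximation. arXiv:2105.07480.

[22] R. Raz. A parallel repetition theorem. *SIAM Journal on Computing*, 27(3), 1998.

[23] R. W. Rosenthal. A class of games possessing pure-strategy Nash equilibria. *International Journal of Game Theory*, 2, 1973.

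[24] A. Skopalik and B. Vöcking. Inapproximability of pure Nash equilibria. In *STOC*, 2008.

[25] V. Ravindran Vijayalakshmi and A. Skopalik. Improving approximate pure Nash equilibria in congestion games. arXiv:2007.15520.
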